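\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{tikz}

\spnewtheorem{observation}[lemma]{Observation}{\bfseries}{\itshape}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\bcfr}{\textsc{BCFR}\xspace}
\newcommand{\bcvr}{\textsc{BCVR}\xspace}
\newcommand{\partition}{\textsc{Partition}\xspace}
\newcommand{\threepart}{\textsc{3-Partition}\xspace}
\newcommand{\sweep}{\textbf{Sweep}\xspace}

\begin{document}

\title{Barrier Coverage Lifetime with Mobile Sensors: \\ Simpler Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Mobile sensors that guard a line segment pay for travel and for sensing
out of the same battery.  Bar-Noy, Rawitz, and Terlecky asked how long
such sensors can keep the segment covered, both for fixed and for
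variable sensing radii.  They showed that parametric search solves both
problems if the final order of the sensors is prescribed, or if all
sensors start at the ends of the segment.  They also showed that in
general the first problem is inapproximable and the second is strongly
NP-hard.  We give short, self-contained proofs of these results.  A
single recurrence handles a prescribed order for both problems, and
lowers the decision time from quadratic to linear.  A single exchange
lemma yields the orderings for sensors that start at the ends.  Each
hardness result takes one short reduction.
\end{abstract}

\section{Introduction}

A sensor network can detect intruders by watching the border of a
region.  If the sensors are mobile, they can first spread out along the
border, but the energy they spend on the way is no longer available for
sensing.  Bar-Noy, Rawitz, and Terlecky~\cite{BRT13} modeled this
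trade-off as follows.  The barrier is the interval $[0,1]$.  Every
sensor moves once, paying $a$ per unit of distance, and then senses with
some radius $r$, paying $r^\alpha$ per unit of time.  The aim is to keep
the whole barrier covered for as long as possible.  In \textsc{Barrier
Coverage with Fixed Radii} (\bcfr) a sensor either uses a given radius
or is switched off.  In \textsc{Barrier Coverage with Variable Radii}
(\bcvr) any radius may be chosen.

The main result of~\cite{BRT13} is that both problems are tractable when
the order of the sensors is given or the sensors start at the endpoints,
and that both are hard in general.  The purpose of this paper is to prove
all parts of this result more simply.

\paragraph*{\bf Related work.}
Earlier studies of mobile sensors on a segment minimized movement.
Czyzowicz \textit{et al.}~\cite{CKK09} and Chen \textit{et
al.}~\cite{CGLW13} gave polynomial time algorithms for the largest
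distance traveled.  Czyzowicz \textit{et al.}~\cite{CKK10} used
\threepart to show that minimizing the total distance is NP-hard.
Bar-Noy \textit{et al.}~\cite{BRT15} later minimized the energy needed
for a given coverage time.

The closest work is~\cite{BRT13} itself, and all our comparisons refer to
its arXiv version.  From it we take the position bounds $l_i$ and $u_i$,
the idea of greedily extending a covered prefix, the two orderings, the
swap of adjacent intervals, and both hardness gadgets (a sensor that can
barely move, and blocks of weak sensors).  Minimal covers, the same swap,
and a dynamic program over covered prefixes were used by Gaspers
\textit{et al.}~\cite{GGMR17} for the total distance objective.  For
fixed radii, the ordering argument is a form of Jackson's earliest due
date rule~\cite{Jackson55}.

\paragraph*{\bf Our contribution.}
We prove the following statements of~\cite{BRT13}, for $0<a<\infty$ and
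$\alpha\ge1$, without using any lemma from that paper.

\begin{enumerate}
\item If the order is prescribed, one can decide in polynomial time
  whether a lifetime $t$ is achievable, for both \bcfr and \bcvr
  (Theorem~\ref{thm:sweep}).
\item If all sensors start at $0$ or $1$, an explicit order may be
  imposed without loss (Theorem~\ref{thm:edges}).  Hence parametric
  search solves both problems in this case and in the previous one.
\item \bcfr admits no multiplicative approximation and no additive
  approximation with error less than $a$, unless P$=$NP, even if all
  sensors start at the same interior point (Theorem~\ref{thm:hard-fixed}).
\item \bcvr is strongly NP-hard (Theorem~\ref{thm:hard-variable}).
\end{enumerate}

The proofs in~\cite{BRT13} keep all sensors in order throughout.  Each
step must therefore relocate the sensors that are bypassed or become
redundant, and this is done separately for the two problems.  We work
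only with covers in which no interval contains another, and we place the
unused sensors once, at the end.  In Section~\ref{sec:search} this
replaces two $O(n^2)$ algorithms, and their two correctness proofs, by
one $O(n)$ recurrence.

In Section~\ref{sec:edges} we add a second idea, a continuous version of
the swap that transfers radius between two adjacent intervals.  One
exchange lemma and one extremal argument then replace five lemmas and two
theorems of~\cite{BRT13}.

Section~\ref{sec:hardness} retains the original gadgets and simplifies
their analysis.  For fixed radii one reduction serves all starting
points, where two were used before.  For variable radii all estimates are
expressed by a single error parameter.

\section{Preliminaries}

\paragraph*{\bf Model.}
The constants $0<a<\infty$ and $\alpha\ge1$ are fixed.  Sensor
$i\in\set{1,\ldots,n}$ starts at $x_i\in[0,1]$ with battery $b_i\ge0$.  A
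\emph{solution} gives each sensor a position $y_i$ with
$a|y_i-x_i|\le b_i$ and a radius $r_i\ge0$, so that the intervals
$[y_i-r_i,y_i+r_i]$ cover $[0,1]$.  Its \emph{lifetime} is the minimum of
$(b_i-a|y_i-x_i|)/r_i^\alpha$ over the sensors with $r_i>0$.

\paragraph*{\bf Problems.}
Both problems ask for a solution of maximum lifetime.  In \bcvr the radii
are unrestricted.  In \bcfr the input includes radii $\rho_i>0$, and
$r_i\in\set{0,\rho_i}$ is required.  The \emph{constrained} problems also
require $y_1\le\cdots\le y_n$.

A value $t>0$ is \emph{achievable} if some solution has lifetime at least
$t$.  Given $t$, sensor $i$ can \emph{afford} the interval with center
$y$ and radius $r$ if
\begin{equation}
\label{eq:afford}
a|y-x_i| + t r^\alpha \le b_i
\end{equation}
and, in \bcfr, $r\in\set{0,\rho_i}$.  So $t$ is achievable exactly when
the sensors can be given affordable intervals that cover $[0,1]$.

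To \emph{project} a solution is to move each center to the nearest point
of $[0,1]$.  This increases no distance traveled, uncovers no point of
the barrier, and preserves every inequality $y_i\le y_j$.

\paragraph*{\bf Minimal covers.}
Two closed intervals are \emph{nested} if one contains the other.  If
they are not nested, then their left endpoints, their centers, and their
right endpoints all come in the same strict order.  A finite cover of
$[0,1]$ by closed intervals is \emph{minimal} if no interval can be
omitted.  Such a cover has no nested pair and no interval of radius $0$,
and it can be listed unambiguously from left to right.

\begin{observation}
\label{obs:minimal}
In a minimal cover, the first interval contains $0$, the last contains
$1$, and consecutive intervals intersect.
\end{observation}
\begin{proof}
By minimality every interval meets $[0,1]$.  The first has the smallest
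left endpoint and the last has the largest right endpoint.  A gap between
consecutive intervals would be an uncovered part of $[0,1]$.
\qed
\end{proof}

\section{Constrained Problems and Parametric Search}
\label{sec:search}

Fix $t>0$.  As in~\cite{BRT13}, let
\[
l_i=\max\Bigl\{0,\ \max_{j\le i}\,(x_j-b_j/a)\Bigr\},
\qquad
u_i=\min\Bigl\{1,\ \min_{j\ge i}\,(x_j+b_j/a)\Bigr\}.
\]
Both sequences are nondecreasing.  A projected solution of the
constrained problem has $l_i\le y_i\le u_i$, and sensor $i$ has enough
energy to travel to any point of $[l_i,u_i]$.

\subsection{One Algorithm for Both Problems}

Call an interval a \emph{candidate} for $i$ if $i$ can afford it and its
center is in $[l_i,u_i]$.  Set $z_0=0$ and
\begin{equation}
\label{eq:rec}
z_i=\max\Bigl(\set{z_{i-1}}\cup
\set{q : [p,q]\text{ is a candidate for $i$ and } p\le z_{i-1}}\Bigr).
\end{equation}
The maximum exists by compactness.  Algorithm~\sweep evaluates this
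recurrence and reads off a solution.

\begin{algorithm}[t]
\caption{: \sweep$(t)$}
\begin{algorithmic}[1]
\State \textbf{if} $l_i>u_i$ for some $i$ \textbf{then} \Return NO
\State Compute $z_1,\ldots,z_n$; whenever $z_i>z_{i-1}$, record an
       interval $I_i$ attaining~\eqref{eq:rec}
\State \textbf{if} $z_n<1$ \textbf{then} \Return NO
\State Discard each recorded interval that is contained in a later one
\State Give each remaining $I_i$ to sensor $i$
\State For the other sensors, in increasing order, set $r_i\gets0$ and
       $y_i\gets\max\set{l_i,y_{i-1}}$ \Comment{$y_0=0$}
\State \Return $(y,r)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:sweep}
For constrained \bcfr and constrained \bcvr, \sweep returns a solution of
lifetime at least $t$ if there is one, and NO otherwise.
\end{theorem}
\begin{proof}
Suppose that such a solution exists, and project it.  Then $l_i\le u_i$
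for all $i$, and every sensor uses a candidate.  Take a minimal subcover.
Its centers are distinct, so from left to right its sensors are
$i_1<\cdots<i_k$.  Let $q_s$ be the right endpoint of the interval of
$i_s$, and put $q_0=0$ and $i_0=0$.  We claim that $q_s\le z_{i_s}$,
which is true for $s=0$.  For $s\ge1$, Observation~\ref{obs:minimal} and
induction show that the interval of $i_s$ has left endpoint at most
$q_{s-1}\le z_{i_{s-1}}\le z_{i_s-1}$.  The claim then follows
from~\eqref{eq:rec}.  Hence $z_n\ge q_k\ge1$, and \sweep does not return
NO.

Conversely, suppose that \sweep returns $(y,r)$.  A recorded interval
$I_i$ contains $[z_{i-1},z_i]$, so the recorded intervals cover $[0,1]$.
Line~4 does not change their union.  Their right endpoints increase
strictly with $i$, so no nested pair survives Line~4, and the surviving
centers increase with $i$.

Since $u$ is nondecreasing, induction gives $y_i\in[l_i,u_i]$ for all
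$i$, so every sensor can afford its interval.  It remains to check that
$y_{i-1}\le y_i$.  This is immediate if $i$ is placed in Line~6.
Otherwise, $y_{i-1}$ is $0$, an earlier surviving center, or $l_j$ for
some $j<i$, and each of these is at most $y_i$.
\qed
\end{proof}

\subsection{Running Time}

We count operations as in~\cite{BRT13}: real arithmetic is exact, and
taking a power or solving the one-variable equation below is one step.
Consider one evaluation of~\eqref{eq:rec}.  Write $z=z_{i-1}$ and drop
the index $i$.

\paragraph*{\bf Fixed radii.}
An interval of radius $0$ cannot increase $z$.  With
$D=(b-t\rho^\alpha)/a$, the permitted centers for radius $\rho$ are those
with
\[
\max\set{l,\,x-D}\le y\le\min\set{u,\,x+D,\,z+\rho}.
\]
We take the largest one, if any exists.

\paragraph*{\bf Variable radii.}
At center $y$ the best radius is $R(y)=((b-a|y-x|)/t)^{1/\alpha}$, which
is concave on $[x-b/a,x+b/a]$.  So the permitted centers form a closed,
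possibly empty, interval $J=\set{y\in[l,u] : y-R(y)\le z}$, which is
found by solving $y-R(y)=z$.  The right endpoint $y+R(y)$ is concave as
well.  Differentiation shows that it is largest at $x+d$, where
\[
d=\max\Bigl\{0,\ \frac ba-\frac1\alpha
  \Bigl(\frac a{\alpha t}\Bigr)^{1/(\alpha-1)}\Bigr\}
\]
if $\alpha>1$.  If $\alpha=1$, then $d=b/a$ for $t>a$ and $d=0$
otherwise.  We take the point of $J$ nearest to $x+d$, if $J$ is
nonempty.

\medskip
The bounds $l$ and $u$ take one scan each.  Line~4 is a backward scan
that remembers the smallest left endpoint seen so far.  Thus \sweep takes
$O(n)$ steps.

\subsection{Parametric Search}

Every solution has a radius of at least $1/(2n)$, so in both problems the
lifetime is at most $U=(2n)^\alpha\max_i b_i$.  Achievability is monotone
in $t$.  Binary search on $[0,U]$, with $O(\log(2+U/\eps))$ calls to
\sweep, therefore finds a solution whose lifetime is within $\eps$ of the
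optimum, or certifies that no lifetime above $\eps$ is achievable.

\section{Sensors Start on the Edges of the Barrier}
\label{sec:edges}

Let $x\in\set{0,1}^n$ and fix $t>0$.  In \bcvr the \emph{key} of sensor
$i$ is $b_i$.  In \bcfr it is the \emph{reach}
\[
f_i=\begin{cases}
\rho_i+(b_i-t\rho_i^\alpha)/a & \text{if } t\rho_i^\alpha\le b_i,\\
0 & \text{otherwise.}
\end{cases}
\]
Number the sensors at $0$ first, by nondecreasing key, and then the
sensors at $1$, by nonincreasing key.  Ties are broken arbitrarily.
These are the \emph{bi-directional battery order} and the
\emph{bi-directional reach order} of~\cite{BRT13}.  Reflecting the
barrier reverses the numbering and exchanges the roles of $0$ and $1$.

In this section we make it free to move off one's own end of the barrier.
That is, we replace $|y-x_i|$ in~\eqref{eq:afford} by $\max\set{y,0}$ if
$x_i=0$, and by $\max\set{1-y,0}$ if $x_i=1$.  This is harmless, since
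after projection every interval is affordable in the original sense.  Now
a sensor from $0$ can afford every left shift of an interval that it can
afford, and a sensor from $1$ can afford every right shift.  In \bcfr, a
sensor $i$ from $0$ can afford an interval of radius $\rho_i$ exactly
when $f_i>0$ and the right endpoint is at most $f_i$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.4,thick]
  \draw[dotted] (0,-0.3) node[below] {$p$} -- (0,1.9);
  \draw[dotted] (5.1,-0.3) node[below] {$q$} -- (5.1,1.9);
  \draw[|-|] (0,1.6) -- node[above] {$I$ (sensor $j$)} (4,1.6);
  \draw[|-|] (3.5,1.3) -- node[below] {$I'$ (sensor $i$)} (5.1,1.3);
  \draw[|-|] (0,0.3) -- node[above] {$I_\sigma$ (sensor $i$)} (2.6,0.3);
  \draw[|-|] (2.1,0) -- node[below] {$I'_\sigma$ (sensor $j$)} (5.1,0);
\end{tikzpicture}
\caption{The exchange.  Both centers move left by $\sigma$, and $\sigma$
units of radius pass from the left interval to the right one.}
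\label{fig:exchange}
\end{figure}

\begin{lemma}[Exchange]
\label{lemma:exchange}
Let $i<j$.  Let $I$ and $I'$ be intersecting, non-nested intervals with
union $[p,q]$, where $I$ is the left one.  Suppose that $j$ can afford
$I$ and $i$ can afford $I'$.  Then $[p,q]$ is the union of two intervals
of positive radius, one starting at $p$ that $i$ can afford, and one
ending at $q$ that $j$ can afford.
\end{lemma}
\begin{proof}
Let $I$ and $I'$ have centers $y<y'$ and radii $R,r>0$, respectively.
For $\sigma$ between $0$ and $\tau=R-r$ (which may be negative), define
\begin{align*}
I_\sigma  &:\ \text{center } y-\sigma,\ \text{radius } R-\sigma, &
I'_\sigma &:\ \text{center } y'-\sigma,\ \text{radius } r+\sigma;
\end{align*}
see Figure~\ref{fig:exchange}.  Then $I_\sigma$ starts at $p$ and
$I'_\sigma$ ends at $q$.  Their radii lie between $r$ and $R$ and add up
to $R+r$, so their union is $[p,q]$.  We look for $\sigma$ such that $i$
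can afford $I_\sigma$ and $j$ can afford $I'_\sigma$.  Note that $I_\tau$
is a left shift of $I'$, and $I'_\tau$ is a right shift of $I$.

If $x_i=0$ and $x_j=1$, then $\sigma=\tau$ works.  Otherwise $x_i=x_j$,
and by reflection we may assume that both are $0$.  In \bcfr,
$\sigma=\tau$ works again, because $q\le f_i\le f_j$ and $f_i>0$.

In \bcvr we have $b_i\le b_j$.  Let $E(\sigma)$ and $E'(\sigma)$ be the
energy that a sensor from $0$ needs for $I_\sigma$ and for $I'_\sigma$.
Thus $E(0)\le b_j$ and $E'(0)\le b_i$.  If $E(0)\le b_i$, then $\sigma=0$
works.  Otherwise $E(0)>E'(0)$, which forces $R>r$, since $y<y'$.  As
$E(\tau)\le E'(0)\le b_i<E(0)$, continuity gives a $\sigma\in(0,\tau]$
with $E(\sigma)=b_i$.  Both centers have moved left, and
$(R-\sigma)^\alpha+(r+\sigma)^\alpha\le R^\alpha+r^\alpha$ by convexity.
Hence
\[
E(\sigma)+E'(\sigma)\le E(0)+E'(0)\le b_j+b_i ,
\]
and so $E'(\sigma)\le b_j$.
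\qed
\end{proof}

\begin{theorem}
\label{thm:edges}
Let $x\in\set{0,1}^n$, and number the sensors as above.  In both \bcfr
and \bcvr, if $t$ is achievable, then it is achievable with
$y_1\le\cdots\le y_n$.
\end{theorem}
\begin{proof}
Let $A$ be a smallest set of sensors that can cover $[0,1]$ with
affordable intervals.  In \bcfr, choose among these sets one that
maximizes $\sum_{i\in A}\rho_i$.  Every cover by $A$ is minimal, so it
lists $A$ from left to right.  Choose a cover whose list has the fewest
inversions.

If there is an inversion, then some $j$ is immediately followed by some
$i<j$.  Their intervals intersect by Observation~\ref{obs:minimal}, so
Lemma~\ref{lemma:exchange} gives another cover by $A$.  The two new
intervals lie in $[p,q]$, while all earlier intervals start before $p$
and all later ones end after $q$.  So the only change in the list is that
$i$ now precedes $j$.  This removes an inversion, a contradiction.  Hence
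the centers increase with the index.  Project them to $[0,1]$.

The sensors outside $A$ get radius $0$.  If $i\notin A$ starts at $0$, we
send it to $y_k$, where $k$ is the last member of $A$ before $i$.  If
there is no such $k$, it stays at $0$.  Sensors from $1$ are treated
symmetrically.  This gives $y_1\le\cdots\le y_n$, and by symmetry we need
only check that $ay_k\le b_i$.  Note that $x_k=0$, since $k<i$.

In \bcvr, $ay_k\le b_k\le b_i$.  In \bcfr, $f_i\ge f_k\ge y_k+\rho_k>0$,
so $i$ can afford the interval of radius $\rho_i$ that ends at $f_i$.
Its center is at most $b_i/a$.  If $b_i/a<y_k$, then this interval has a
smaller center than the interval of $k$, and it extends at least as far
to the right.  So it contains the interval of $k$, and $\rho_i>\rho_k$.
Replacing $k$ by $i$ then contradicts the choice of $A$.
\qed
\end{proof}

Thus, for $x\in\set{0,1}^n$, we can decide whether $t$ is achievable by
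sorting the keys and calling \sweep.  The binary search of
Section~\ref{sec:search} applies as before.  In \bcfr we sort again for
each $t$, and in \bcvr one sort suffices.

\section{Hardness Results}
\label{sec:hardness}

Here the input numbers are rational, and so is the constant $a$.
(Alternatively, batteries and times may be written as rational multiples
of $a$.)

\subsection{Fixed Radii}

In \partition we are given positive integers $w_1,\ldots,w_k$ with even
sum $2B$, and we ask whether some subset has sum $B$.  This problem is
NP-hard~\cite{GJ79}.

\begin{theorem}
\label{thm:hard-fixed}
Fix $a>0$, $\alpha\ge1$, and a rational $p\in(0,1)$.  For \bcfr with all
sensors starting at $p$, it is NP-hard to distinguish instances in which
lifetime $a$ is achievable from instances in which no positive lifetime
is achievable.
\end{theorem}
\begin{proof}
Let $2\eta$ be the smallest nonzero number among $p$, $1-p$, and
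$|1-2p|$, and let $\delta=\eta/(B+\frac12)$.  We specify the sensors by
their lengths $2\rho_i$.  There are $k$ \emph{number sensors} of lengths
$w_i\delta$, two \emph{long sensors} of lengths $p-\eta$ and $1-p-\eta$,
and a \emph{pin} of length $\delta$.  The lengths add up to $1$.  The pin
has battery $a\delta/2$, and every other sensor has battery $2a$.  For
$t=a$, the pin can afford its interval at $p$, and every other sensor can
afford its interval anywhere in $[0,1]$.

Suppose that some subset has sum $B$.  Leave the pin at $p$.  The subset
and the first long sensor have total length $p-\eta+B\delta=p-\delta/2$,
so they can fill the barrier to the left of the pin.  The remaining
sensors fill it to the right.

Conversely, in a solution of positive lifetime the intervals tile
$[0,1]$, and the pin moves less than $\delta/2$.  Let $\Lambda$ be the
total length of the long sensors to the left of the pin, and let $s$ be
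the sum of the numbers to its left.  The left endpoint of the pin is
$\Lambda+s\delta$, so
\[
\bigl|\Lambda-(p-\eta)+(s-B)\delta\bigr|<\delta/2 .
\]
Since $|s-B|\le B$, this gives $|\Lambda-(p-\eta)|<\eta$.  The possible
values of $\Lambda-(p-\eta)$ are $-(p-\eta)$, $0$, $1-2p$, and
$1-p-\eta$, and each nonzero one has absolute value at least $\eta$.
Hence $\Lambda=p-\eta$, and therefore $s=B$.
\qed
\end{proof}

\begin{corollary}
Unless P$=$NP, no polynomial time algorithm approximates \bcfr within any
multiplicative factor, or within an additive error less than $a$, even if
all sensors start at $p$.
\end{corollary}

\subsection{Variable Radii}

In \threepart we are given integers $w_1,\ldots,w_{3m}$, strictly between
$Q/4$ and $Q/2$ for a positive integer $Q$, with sum $mQ$.  We ask
whether they can be split into $m$ sets of sum $Q$, which are then
necessarily triples.  This is NP-hard even if $Q$ is bounded by a
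polynomial in $m$~\cite{GJ79}.

When the required lifetime is large, sensing is much more expensive than
travel.  A sensor with a large battery then behaves like a rigid interval
that moves freely, and a sensor with a tiny battery behaves like a fixed
point.  We make both statements precise up to an error of order $\eps$.

\begin{theorem}
\label{thm:hard-variable}
For every $a>0$ and $\alpha\ge1$, \bcvr is strongly NP-hard.
\end{theorem}
\begin{proof}
Let $W=(2m-1)Q$.  Cut $[0,1]$ into $2m-1$ segments of length $Q/W$, which
are alternately \emph{gaps} and \emph{walls}, starting with a gap.  There
are $m$ gaps.  Set
\[
\eps=\frac1{5(3m+1)W},\qquad K=\eps^{-\ceil{\alpha}},\qquad t=aK .
\]
Then $1/K\le\eps^\alpha$, and for a sensor at $x$ with battery $ac$,
condition~\eqref{eq:afford} reads $|y-x|+Kr^\alpha\le c$.  We use two
kinds of sensors.

\begin{itemize}
\item For each $i$ there is a \emph{number sensor} at $0$ with
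  $c=\ceil{K\rho_i^\alpha}+1$, where $\rho_i=w_i/(2W)$.%
  \footnote{We use only $K\rho_i^\alpha+1\le c\le K\rho_i^\alpha+2$, so a
  numerical approximation of the power suffices when $\alpha$ is not an
  integer.}
  It can afford an interval of length $w_i/W$ anywhere in $[0,1]$.  Every
  radius that it can afford satisfies
  $r^\alpha\le\rho_i^\alpha+2\eps^\alpha\le(\rho_i+2\eps)^\alpha$, so its
  interval has length at most $w_i/W+4\eps$.

\item At each multiple of $\eps/K$ in a wall there is a \emph{wall
  sensor} with $c=\eps$.  It can afford radius $\eps/K$ without moving,
  since $K(\eps/K)^\alpha\le\eps$.  So these sensors can cover the walls.
  A wall sensor moves at most $\eps$, and its radius satisfies
  $r^\alpha\le\eps/K\le\eps^\alpha$.  So it covers only points within
  $2\eps$ of its wall.
\end{itemize}
The number of sensors, and all numerators and denominators, are bounded
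by a polynomial in $m$ and $Q$.

If the \threepart instance has a solution, then each of its sets fills
one gap and the wall sensors cover the rest.  So $t$ is achievable.

Conversely, suppose that $t$ is achievable, and let $S_j$ be the set of
number sensors whose intervals meet gap $j$.  These sets are disjoint,
because the interval of a number sensor is shorter than a wall:
$w_i/W+4\eps<Q/W$.  The wall sensors cover at most $2\eps$ at either end
of a gap.  Hence
\[
\sum_{i\in S_j}\Bigl(\frac{w_i}W+4\eps\Bigr)\ge\frac QW-4\eps,
\qquad\text{and so}\qquad
\sum_{i\in S_j}w_i\ge Q-4(3m+1)W\eps>Q-1 .
\]
By integrality each of the $m$ disjoint sets has sum at least $Q$.  The
total is $mQ$, so they form a partition into sets of sum exactly $Q$.
\qed
\end{proof}

\section{Discussion and Open Problems}

The proofs show how little of the energy model the positive results need.
Once the ranges $[l_i,u_i]$ are known, the proof of
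Theorem~\ref{thm:sweep} uses only that the maximum in~\eqref{eq:rec} is
attained.  For variable radii, the exchange lemma uses only that both
costs are continuous and nondecreasing and that the sensing cost is
convex.

As in~\cite{BRT13}, the running times count exact operations on real
numbers, and we have not analyzed their bit complexity.  We also leave
open the question raised there of how well \bcvr can be approximated.

\begin{thebibliography}{9}

\bibitem{BRT13}
A.~Bar-Noy, D.~Rawitz, and P.~Terlecky.
\newblock Maximizing barrier coverage lifetime with mobile sensors.
\newblock arXiv:1304.6358, 2013.
\newblock Journal version in {\em SIAM J. Discrete Math.}, 31, 2017.

\bibitem{BRT15}
A.~Bar-Noy, D.~Rawitz, and P.~Terlecky.
\newblock ``Green'' barrier coverage with mobile sensors.
\newblock In {\em CIAC}, 2015.

\bibitem{CGLW13}
D.~Z. Chen, Y.~Gu, J.~Li, and H.~Wang.
\newblock Algorithms on minimizing the maximum sensor movement for
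  barrier coverage of a linear domain.
\newblock {\em Discrete Comput. Geom.}, 50, 2013. arXiv:1207.6409.

\bibitem{CKK09}
J.~Czyzowicz, E.~Kranakis, D.~Krizanc, I.~Lambadaris, L.~Narayanan,
  J.~Opatrny, L.~Stacho, J.~Urrutia, and M.~Yazdani.
\newblock On minimizing the maximum sensor movement for barrier coverage
  of a line segment.
\newblock In {\em ADHOC-NOW}, 2009.

\bibitem{CKK10}
J.~Czyzowicz, E.~Kranakis, D.~Krizanc, I.~Lambadaris, L.~Narayanan,
  J.~Opatrny, L.~Stacho, J.~Urrutia, and M.~Yazdani.
\newblock On minimizing the sum of sensor movements for barrier coverage
  of a line segment.
\newblock In {\em ADHOC-NOW}, 2010.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson.
\newblock {\em Computers and Intractability: A Guide to the Theory of
  NP-Completeness}.
\newblock W.~H. Freeman, 1979.

\bibitem{GGMR17}
S.~Gaspers, J.~Gudmundsson, J.~Mestre, and S.~R\"ummele.
\newblock Barrier coverage with non-uniform lengths to minimize aggregate
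  movements.
\newblock In {\em ISAAC}, 2017. arXiv:1709.10285.

\bibitem{Jackson55}
J.~R. Jackson.
\newblock Scheduling a production line to minimize maximum tardiness.
\newblock Research Report~43, Management Science Research Project, UCLA,
  1955.

\end{thebibliography}

\end{document}
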